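\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\pcr}{pcr}
\DeclareMathOperator{\mcr}{mcr}
\DeclareMathOperator{\mpcr}{mpcr}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\symdiff}{\mathbin{\oplus}}

\title{The crossing pairs of a monotone drawing}
\author{Claude}
\date{Autonomous unpublished manuscript}

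\begin{document}

\maketitle

\begin{abstract}
A monotone drawing of a graph $G$ represents its edges by plane curves which meet every vertical line at most once.
The least number of crossing points in such a drawing is the monotone crossing number $\mcr(G)$, and the least number of pairs of edges that cross is the monotone pair-crossing number $\mpcr(G)$.
Two edges may cross arbitrarily often, and the best known comparison between these numbers was Valtr's inequality $\mcr\le 4\mpcr^{4/3}$ from 2005.

We show that the correct exponent is $1$: a monotone drawing with $k\ge 1$ crossing pairs can be turned into a monotone drawing of the same graph with at most $k\log_2(2k)$ crossings.
The new drawing is obtained in polynomial time, only by smoothing crossings of the old one.
The proof pins the edges along vertical lines and makes them taut in a nested family of slabs, which leads to an exact formula for the number of surviving crossings.

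A second construction removes the logarithm when no edge crosses many more edges than the average edge does.
\end{abstract}

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick]
  \draw[blue] (0,0) -- (6,0) node[right] {$f$};
  \draw[red] (0,0.5) node[left] {$e$} -- (1,-0.5) -- (2.5,-0.5) -- (3.5,0.5);
  \draw (1.5,-0.25) -- (2.5,1) -- (4,1) -- (5.5,-0.5) node[right] {$g$};
  \foreach \p in {(0,0),(6,0),(0,0.5),(3.5,0.5),(1.5,-0.25),(5.5,-0.5)} \fill \p circle (2pt);
  \begin{scope}[xshift=8.5cm]
  \draw[blue] (0,0) -- (0.35,0) -- (1,-0.5) -- (2.5,-0.5) -- (3.15,0) -- (6,0) node[right] {$f$};
  \draw[red] (0,0.5) node[left] {$e$} -- (0.65,0) -- (2.85,0) -- (3.5,0.5);
  \draw (1.5,-0.25) -- (2.5,1) -- (4,1) -- (5.5,-0.5) node[right] {$g$};
  \foreach \p in {(0,0),(6,0),(0,0.5),(3.5,0.5),(1.5,-0.25),(5.5,-0.5)} \fill \p circle (2pt);
  \end{scope}
\end{tikzpicture}
\caption{Exchanging the sides of a bigon removes two crossings, but creates the pair $\{e,g\}$.}
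\label{fig:exchange}
\end{figure}

\renewcommand{\contentsname}{Plan of the paper}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Monotone drawings and their crossing pairs}

Let $G=(V,E)$ be a finite simple graph.
A \emph{monotone drawing} of $G$ places its vertices at distinct points of the plane, and joins the ends of each edge by a piecewise linear arc which avoids the other vertices and meets every vertical line at most once.
Two edges have finitely many common interior points. At each of them they cross, and no third edge passes there.
We always assume, after a small perturbation near the crossings, that no crossing has the same abscissa as a vertex.

A \emph{crossing pair} is an unordered pair of edges which cross at least once.

\begin{definition}[monotone crossing numbers]
Among the monotone drawings of $G$, let $\mcr(G)$ be the least number of crossings and $\mpcr(G)$ the least number of crossing pairs.
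For $k\ge 1$, set
\[
F(k)=\sup\{\mcr(G)\mid \mpcr(G)\le k\}.
\]
\end{definition}

The disjoint union of $k$ copies of $K_5$ shows that $F(k)\ge k$.
Valtr \cite{Valtr} proved that $F(k)\le 4k^{4/3}$, and to our knowledge this bound had not been improved.

\begin{question}[growth exponent]
What is the infimum of the exponents $\alpha\in[1,\frac43]$ such that $F(k)=O(k^\alpha)$?
\end{question}

The answer is $1$, and one local operation suffices to prove it.
To \emph{smooth} a crossing is to join its two upper branches together, join its two lower branches together, and pull the resulting arcs slightly apart.

\begin{theorem}[near-linear bound]
\label{thm:main}
Consider a monotone drawing of $G$ with $k\ge 1$ crossing pairs, whose vertices lie on $h$ vertical lines.
One can smooth some of its crossings so as to obtain a monotone drawing of $G$ in which any two edges cross at most once, and whose number of crossings is at most
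\[
k\log_2\min\{2k,h\}.
\]
In particular $k\le F(k)\le k\log_2(2k)$ for all $k\ge 1$.
\end{theorem}

\begin{remark}[scope]
The bound $k\log_2(2k)$ is smaller than $4k^{4/3}$ for every $k\ge 1$.
As the drawing only changes near its crossings, the theorem also holds when the positions of the vertices are prescribed, or when the edges must avoid obstacles.

The theorem determines $F$ up to a logarithmic factor. It does not decide whether $F$ is linear, nor whether $F(k)=k$.
\end{remark}

\subsection{Curve surgery: tightening pinned edges in nested slabs}

The usual way to simplify a drawing is to exchange the two sides of a bigon. This decreases the number of crossings, but may increase the number of crossing pairs.
We perform these exchanges in an order for which their total number can be read off the initial drawing.

The \emph{range} $I_e$ of an edge $e$ is the open interval between the abscissae of its ends, and the \emph{overlap} of two edges is $I_{ef}=I_e\cap I_f$.
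A \emph{slab} is a non-empty open interval whose ends are abscissae of vertices, and a point lies \emph{over} a slab when its abscissa belongs to it.

\begin{definition}[hierarchy]
A \emph{hierarchy} is a set $\Hi$ of slabs, any two of which are nested or disjoint.
For distinct edges $e,f$, let $\Hi_{ef}$ be the set of members of $\Hi$ contained in $I_{ef}$, and let $\Mx_{ef}$ be the set of maximal members of $\Hi_{ef}$.

The hierarchy \emph{covers} the drawing when for all $e,f$, every crossing of $e$ and $f$ lies over a member of $\Hi_{ef}$.
\end{definition}

Write $\crs_J(e,f)$ for the number of crossings of $e$ and $f$ over the slab $J$, and $\varepsilon_J(e,f)\in\{0,1\}$ for its parity.

\begin{theorem}[exact count]
\label{thm:count}
Consider a monotone drawing of $G$ covered by a hierarchy $\Hi$.
One can smooth some of its crossings so as to obtain a monotone drawing of $G$ whose number of crossings is exactly
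\[
\sum_{\{e,f\}}\ \sum_{J\in\Mx_{ef}}\varepsilon_J(e,f),
\]
where the parities are those of the initial drawing.
\end{theorem}

Only the initial crossing pairs contribute to this sum, although other pairs may cross in the final drawing.

\subsection{From dyadic intervals to the near-linear bound}

It remains to find a hierarchy for which the sets $\Mx_{ef}$ are small.
In Section \ref{sec:dyadic} we number the ends of the overlaps of the crossing pairs from left to right, and use the dyadic intervals of indices after a random shift.
An overlap then splits into at most $\log_2\min\{2k,h\}$ maximal members on average, which proves Theorem \ref{thm:main}.

\subsection{Tournaments: a linear bound for balanced drawings}

The logarithm disappears when the crossing pairs are spread evenly among the edges.
The construction in Section \ref{sec:linear} is independent of the previous one: it draws the graph afresh, ordering the edges by their randomly perturbed scores in a tournament.

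\begin{theorem}[linear bound]
\label{thm:linear}
Suppose that $G$ has a monotone drawing in which every edge crosses at most $\Delta$ other edges, for some integer $\Delta\ge 1$.
Then $\mcr(G)\le 39\,\Delta\,|E|$.

In particular, if the drawing has $k$ crossing pairs and $\Delta$ is at most $C$ times the average $2k/|E|$, then $\mcr(G)\le 78\,Ck$.
\end{theorem}

\subsection{Relations with previous works}

\paragraph{Counting pairs in arbitrary drawings.}
Dropping monotonicity gives the usual numbers $\crs(G)$ and $\pcr(G)$.
Pach and T\'oth \cite{PT-which} asked whether they are equal, and proved that $\crs\le 2\pcr^2$.
Among the later improvements are those of Valtr \cite{Valtr}, of Matou\v{s}ek \cite{Matousek} by means of separators in string graphs, and the bound $\crs=O(\pcr^{3/2})$ of Sol\'e Pi \cite{SolePi}.
Kolman and Matou\v{s}ek \cite{KM} obtained a polylogarithmic ratio, up to an additive term given by the sum of the squared degrees.

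Such bounds do not transfer directly to $F$, because redrawing destroys monotonicity and $\mcr(G)$ can exceed $\crs(G)$ \cite{PT-monotone}.
The survey \cite{Schaefer} describes the many variants of these numbers.

\paragraph{Restricted drawings.}
The closest earlier result is Valtr's bound on $F$ in \cite{Valtr}.
Gutowski, Jilg, Rutter and Wolff \cite{GJRW} recently proved that the crossing and pair-crossing numbers agree for edges joining the two boundary circles of an annulus.
In their setting all edges have the same range, whereas our difficulty comes from ranges which interleave.

Under the hypothesis that each edge crosses at most $\Delta$ others, Fox, Pach and Suk \cite{FPS} redraw an arbitrary drawing with $O(\Delta^3)$ crossings on every edge.
Theorem \ref{thm:linear} gives $O(\Delta)$ and preserves monotonicity, but only bounds the average over the edges.

\paragraph{Bigons, segment trees and scores.}
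The ingredients of our proofs are classical.
Removing bigons is the basic tool for making curves taut, see Hass and Scott \cite{HS}. Inside one slab it amounts to the deletion property for words in the symmetric group \cite[Chapter 1]{BB}.
Splitting intervals along a binary hierarchy is the principle of Bentley's segment tree \cite[Chapter 10]{BCKO}.
Ranking the players of a tournament by their number of wins is analysed in \cite{CFR}.
We prove everything that we use.

\subsection{Further directions of research}

\paragraph{The remaining logarithm.}
Theorem \ref{thm:linear} shows that a superlinear lower bound on $F$ would require edges which cross far more edges than the average.

\begin{question}[linear growth]
Is $F(k)=O(k)$? If so, can this be achieved by smoothings alone?
\end{question}

\paragraph{Adjacent edges.}
Our count includes the crossing pairs whose edges share a vertex, and an exchange may turn a crossing between adjacent edges into one between independent edges.

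\begin{question}[independent pairs]
Does a near-linear bound on $\mcr(G)$ hold in terms of the number of crossing pairs of independent edges in a monotone drawing?
\end{question}

\section{Curve surgery: tightening pinned edges in nested slabs}
\label{sec:surgery}

Fix a monotone drawing $D$ of $G$. The symbols $\crs_J$ and $\varepsilon_J$ always refer to $D$.

Subsection \ref{subsec:rewirings} describes the smoothings which yield a drawing of the same graph.
Subsection \ref{subsec:slab} treats a single slab, and Subsection \ref{subsec:hierarchy} treats a hierarchy and proves Theorem \ref{thm:count}.

\subsection{Rewirings and their routes}
\label{subsec:rewirings}

The crossings of $D$ cut its edges into \emph{pieces}.
At each crossing, two pieces arrive from the left and two leave to the right, and there are two ways to match them.
We say that the crossing is \emph{kept} if they are matched as in $D$, and \emph{smoothed} otherwise.

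Suppose that one of these choices is made at every crossing.
Starting with the leftmost piece of an edge $e$ and following the matchings until we reach a vertex, we obtain a monotone arc $r_e$ called the \emph{route} of $e$.
Every piece lies on exactly one route, as one sees by following the matchings leftwards.
Hence exactly two routes pass through each crossing of $D$. They are distinct because routes are monotone.

\begin{definition}[rewiring]
Such a choice is a \emph{rewiring} of $D$ when for every edge $e$, the route $r_e$ ends with the rightmost piece of $e$.
\end{definition}

Keeping all crossings gives the \emph{trivial} rewiring.
In any rewiring, two routes change their vertical order precisely at the kept crossings which they share.
Pulling the routes apart at the smoothed crossings gives a monotone drawing of $G$ whose crossings are the kept ones.

\begin{lemma}[exchange]
\label{lem:exchange}
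In a rewiring, suppose that two routes $r_e,r_f$ share two kept crossings $p,q$.
Smoothing $p$ and $q$ gives another rewiring, whose only difference is that $r_e$ and $r_f$ have traded their portions between $p$ and $q$.
\end{lemma}

\begin{proof}
Say that $p$ lies to the left of $q$.
The new route of $e$ follows the old $r_e$ up to $p$, where the matching has changed, so it continues along the old $r_f$ up to $q$.
There the matching has changed again, so it ends along the old $r_e$.
The same holds with $e$ and $f$ interchanged, and no other route visits $p$ or $q$.
\end{proof}

\begin{example}[exchanges create pairs]
In Figure \ref{fig:exchange}, replace $g$ by $m$ disjoint parallel copies.
The left drawing has $m+1$ crossing pairs and the right one has $2m$.
Thus a single exchange can almost double the number of crossing pairs.
\end{example}

\subsection{Tightening one slab}
\label{subsec:slab}

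For a slab $J$, let $E_J=\{e\in E\mid J\subset I_e\}$ be the set of edges which span it.

\begin{definition}[pinned and taut]
A rewiring is \emph{pinned at $J$} if for every $e\in E_J$, the route $r_e$ coincides with $e$ over the complement in $J$ of some compact subinterval.

It is \emph{taut over $J$} if for all distinct $e,f\in E_J$, the routes $r_e$ and $r_f$ share exactly $\varepsilon_J(e,f)$ kept crossings over $J$.
\end{definition}

\begin{lemma}[tightening]
\label{lem:tighten}
Consider a rewiring pinned at $J$. For distinct $e,f\in E_J$, let $c(e,f)$ be the number of kept crossings shared by $r_e$ and $r_f$ over $J$.
By smoothing exactly
\[
\sum_{\{e,f\}\subset E_J}\bigl(c(e,f)-\varepsilon_J(e,f)\bigr)
\]
further crossings, one obtains a rewiring which is taut over $J$.
The routes only change over a compact subinterval of $J$.
\end{lemma}

\begin{proof}
As long as two routes of edges in $E_J$ share two kept crossings over $J$, apply Lemma \ref{lem:exchange}.
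This process ends because each step smooths two crossings.
Each step changes the routes only over a compact subinterval of $J$, so the rewiring stays pinned at $J$.

At the end, two routes $r_e,r_f$ with $e,f\in E_J$ share at most one kept crossing over $J$.
Near both ends of $J$ they are in the same vertical order as $e$ and $f$, so this number has parity $\varepsilon_J(e,f)$.
Hence the rewiring is taut over $J$.

For the count, let $Z$ be the set of crossings of $D$ over $J$ at which both routes belong to edges of $E_J$.
Our exchanges preserve the set of pieces used by the routes of $E_J$, so they preserve $Z$. Moreover they only smooth points of $Z$.
The number of kept points in $Z$ is $\sum c(e,f)$ at the start and $\sum\varepsilon_J(e,f)$ at the end.
\end{proof}

\subsection{Tightening along a hierarchy}
\label{subsec:hierarchy}

The \emph{children} of a member $J$ of a hierarchy are the maximal members strictly contained in $J$.
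They are pairwise disjoint, and we write $K\lessdot J$ when $K$ is one of them.
Note that $K\lessdot J$ implies $E_J\subset E_K$: after tightening $K$, we control over $K$ all the pairs which matter for $J$.

\begin{proof}[Proof of Theorem \ref{thm:count}]
List the members of $\Hi$ by non-decreasing length.
Starting from the trivial rewiring, apply Lemma \ref{lem:tighten} to each of them in turn.

\paragraph{Step 1: the lemma applies.}
The members treated before $J$ are contained in $J$ or disjoint from it.
Each of them changed the routes only over a compact subinterval of itself.
Hence the rewiring is pinned at $J$ when the turn of $J$ comes.

\paragraph{Step 2: the crossings smoothed at one member.}
Define the \emph{excess} of a pair over a slab by
\[
\delta_J(e,f)=\crs_J(e,f)-\varepsilon_J(e,f).
\]
Fix distinct $e,f\in E_J$, and consider the rewiring just before $J$ is treated.

Let $K\lessdot J$. The rewiring was taut over $K$ right after $K$ was treated.
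A member treated between $K$ and $J$ is not contained in $K$, by its length.
It does not contain $K$ either, since a member strictly containing $K$ must contain $J$.
It is therefore disjoint from $K$, and the rewiring is still taut over $K$.
As $e,f\in E_K$, their routes share exactly $\varepsilon_K(e,f)$ kept crossings over $K$.

Over the part of $J$ outside its children, nothing has changed yet.
The number $c(e,f)$ in Lemma \ref{lem:tighten} is thus
\[
c(e,f)=\sum_{K\lessdot J}\varepsilon_K(e,f)+\crs_J(e,f)-\sum_{K\lessdot J}\crs_K(e,f)
=\crs_J(e,f)-\sum_{K\lessdot J}\delta_K(e,f).
\]
Consequently, the number of crossings smoothed while treating $J$ is
\begin{equation}
\label{eq:step}
\sum_{\{e,f\}\subset E_J}\Bigl(\delta_J(e,f)-\sum_{K\lessdot J}\delta_K(e,f)\Bigr).
\end{equation}

\paragraph{Step 3: telescoping.}
We sum \eqref{eq:step} over $J\in\Hi$ and group the terms by pairs.
The pair $\{e,f\}$ appears exactly for $J\in\Hi_{ef}$.
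The children of a member of $\Hi_{ef}$ belong to $\Hi_{ef}$, and every non-maximal member of $\Hi_{ef}$ is a child of exactly one member of $\Hi_{ef}$.
Hence the total number of smoothed crossings is
\[
\sum_{\{e,f\}}\ \sum_{J\in\Mx_{ef}}\delta_J(e,f).
\]
Since $\Hi$ covers $D$ and the members of $\Mx_{ef}$ are disjoint, the number of crossings of $D$ is $\sum_{\{e,f\}}\sum_{J\in\Mx_{ef}}\crs_J(e,f)$.
Subtracting gives the announced number of kept crossings.
\end{proof}

\begin{corollary}[nested overlaps]
Suppose that the overlaps of the crossing pairs of $D$ are pairwise nested or disjoint.
Then $D$ has a rewiring whose number of kept crossings equals the number of pairs of edges which cross an odd number of times in $D$.

This applies when the vertices lie on three vertical lines, and when all edges start on a common vertical line.
\end{corollary}

\begin{proof}
These overlaps form a hierarchy which covers $D$, and $\Mx_{ef}=\{I_{ef}\}$ for every crossing pair.
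\end{proof}

\section{From dyadic intervals to the near-linear bound}
\label{sec:dyadic}

We first define a random hierarchy and compute the average size of $\Mx_{ef}$. We then deduce Theorem \ref{thm:main}.

\subsection{Randomly shifted dyadic hierarchies}

Suppose that $D$ has $k\ge 1$ crossing pairs, and that its vertices lie on $h$ vertical lines.
Let $t_0<\dots<t_N$ be the ends of the overlaps of the crossing pairs.
They are abscissae of vertices, so
\begin{equation}
\label{eq:N}
N+1\le\min\{2k,h\}.
\end{equation}
Let $q\ge 0$ be the least integer with $2^q\ge N$.

\begin{definition}[dyadic hierarchy]
For $s\in\{0,\dots,2^q-1\}$, let $\Hi^s$ consist of the slabs $(t_a,t_{a+2^j})$ such that
\[
0\le j\le q,\qquad 0\le a\le N-2^j,\qquad a\equiv s \pmod{2^j}.
\]
We call $j$ the \emph{height} of such a member.
\end{definition}

Two dyadic intervals are nested or disjoint, so $\Hi^s$ is a hierarchy. Each member of positive height has exactly two children.
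Every slab $(t_a,t_{a+1})$ belongs to $\Hi^s$ and no crossing has abscissa $t_a$, so $\Hi^s$ covers $D$.

\begin{lemma}[number of maximal members]
\label{lem:dyadic}
Let $0\le b<b+\ell\le N$, and choose $s$ uniformly at random.
Among the members of $\Hi^s$ contained in $(t_b,t_{b+\ell})$, the expected number of maximal ones is at most $\log_2(\ell+1)$.
\end{lemma}

\begin{proof}
Let $n_j$ be the number of members of height $j$ contained in $(t_b,t_{b+\ell})$. It vanishes for $j>p:=\lfloor\log_2\ell\rfloor$.
The non-ma\-xi\-mal members are the children of those of positive height, so the number of maximal ones is
\[
\sum_{j=0}^p n_j-2\sum_{j=1}^p n_j=n_0-\sum_{j=1}^p n_j .
\]
For $j\le p$ there are $\ell+1-2^j$ indices $a$ with $b\le a\le b+\ell-2^j$, and each is congruent to $s$ modulo $2^j$ with probability $2^{-j}$.
Thus $n_j$ has expectation $(\ell+1)2^{-j}-1$, and the expected number of maximal members is
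\[
\ell-(\ell+1)(1-2^{-p})+p=p+x-1,\qquad\text{where } x=(\ell+1)2^{-p}\in(1,2].
\]
By concavity $x-1\le\log_2x$ on $[1,2]$, and $p+\log_2x=\log_2(\ell+1)$.
\end{proof}

\subsection{Counting the surviving crossings}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:count} to $\Hi^s$.
A pair which does not cross in $D$ contributes $0$ to the sum, and a crossing pair contributes at most $|\Mx_{ef}|$.
The overlap of a crossing pair has the form $(t_b,t_{b+\ell})$, so by Lemma \ref{lem:dyadic} the average of $|\Mx_{ef}|$ over $s$ is at most $\log_2(N+1)$.
Hence some shift $s$ yields a rewiring with at most $k\log_2(N+1)$ kept crossings, and \eqref{eq:N} gives the announced bound.

Finally, apply Lemma \ref{lem:exchange} until no two routes share two kept crossings. This only decreases their number.
The bound on $F$ follows because $k\log_2(2k)$ is increasing, and $\mpcr(G)=0$ implies $\mcr(G)=0$.
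\end{proof}

\begin{remark}[complexity]
There are $2^q<4k$ shifts to try, and each hierarchy has fewer than $4k$ members.
Each exchange smooths two crossings and is found by scanning the routes.
The construction is therefore deterministic, and polynomial in the number of vertices, edges and crossings of $D$.
\end{remark}

\section{Tournaments: a linear bound for balanced drawings}
\label{sec:linear}

This section proves Theorem \ref{thm:linear}.
Subsection \ref{subsec:orders} builds drawings from sequences of linear orders, Subsection \ref{subsec:scores} defines random orders, and Subsection \ref{subsec:vertex} counts the crossings which they cause at one vertex.

Fix a monotone drawing $D$ in which every edge crosses at most $\Delta\ge 1$ others.
After a slight shear $(x,y)\mapsto(x+\eta y,y)$, we may assume that the vertices $v_1,\dots,v_n$ have strictly increasing abscissae.

\subsection{From linear orders to monotone drawings}
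\label{subsec:orders}

Let $A_i$ be the set of edges spanning the slab between $v_i$ and $v_{i+1}$, with $A_0=A_n=\emptyset$.
Let $L_i$ be the set of edges whose right end is $v_i$, let $R_i$ be the set of those whose left end is $v_i$, and let $P_i=A_{i-1}\cap A_i$.
Thus $A_{i-1}=P_i\sqcup L_i$ and $A_i=P_i\sqcup R_i$.

All linear orders are read from bottom to top.
For two linear orders on the same set, $\inv(\alpha,\beta)$ denotes the number of unordered pairs on which they disagree. This satisfies the triangle inequality.

\begin{definition}[layout]
A \emph{layout} at $v_i$ consists of linear orders on $P_i$, $L_i$ and $R_i$, together with an initial segment $S_i$ of $P_i$.

It defines an order $\alpha_i^-$ on $A_{i-1}$ by concatenating $S_i$, $L_i$, $P_i\setminus S_i$, and an order $\alpha_i^+$ on $A_i$ by concatenating $S_i$, $R_i$, $P_i\setminus S_i$.
\end{definition}

\begin{lemma}[realizing layouts]
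\label{lem:layout}
For any layouts at the vertices and any linear orders $\sigma_i$ on the sets $A_i$, we have
\[
\mcr(G)\le\sum_{i=1}^n\bigl(\inv(\sigma_{i-1},\alpha_i^-)+\inv(\alpha_i^+,\sigma_i)\bigr).
\]
\end{lemma}

\begin{proof}
On the vertical line through $v_i$, place one point for each edge of $P_i$ in the order of the layout, with exactly those of $S_i$ below $v_i$.
Draw each edge as the polygonal line through its ends and its points, the heights being generic.

Two edges of $A_i$ cross at most once between $v_i$ and $v_{i+1}$, and only if $\alpha_i^+$ and $\alpha_{i+1}^-$ disagree on them.
Now use $\inv(\alpha_i^+,\alpha_{i+1}^-)\le\inv(\alpha_i^+,\sigma_i)+\inv(\sigma_i,\alpha_{i+1}^-)$ and sum over $i$.
\end{proof}

\subsection{Ordering the edges by perturbed scores}
\label{subsec:scores}

For distinct edges with a non-empty overlap, write $f\prec e$ if in $D$ the edge $f$ runs below $e$ near the left end of $I_{ef}$.
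This defines a tournament on each $A_i$, which need not be transitive.
If $e$ and $f$ do not cross, then $\prec$ gives their vertical order over the whole overlap.

Choose independent random variables $(\xi_e)_{e\in E}$, uniform on $[0,\Delta]$.

\begin{definition}[score]
The \emph{score} of $e\in A_i$ is
\[
\kappa_i(e)=|\{f\in A_i\mid f\prec e\}|+\xi_e .
\]
The scores on $A_i$ are almost surely distinct, and we let $\sigma_i$ be the order of increasing scores.
\end{definition}

The \emph{rank} of an element in a linear order is the number of elements below it.

\begin{lemma}[scores approximate ranks]
\label{lem:close}
Let $\pi$ be the order in which the edges of $A_i$ meet, in $D$, a vertical line between $v_i$ and $v_{i+1}$ which contains no crossing.
If $\sigma_i$ and $\pi$ disagree on two edges, then their ranks in $\pi$ differ by at most $3\Delta$.
\end{lemma}

\begin{proof}
An edge which does not cross $e$ is compared to $e$ in the same way by $\prec$ and by $\pi$.
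Hence $\kappa_i(e)$ minus the rank of $e$ in $\pi$ lies in $[-\Delta,2\Delta]$, an interval of length $3\Delta$.
\end{proof}

\subsection{Counting inversions at one vertex}
\label{subsec:vertex}

Fix $v=v_i$ and drop the index $i$, writing $\sigma^-=\sigma_{i-1}$ and $\sigma^+=\sigma_i$.
Let $B\subset P$ be the set of edges passing below $v$ in $D$.
Just left of $v$, the edges of $D$ appear in three consecutive blocks $B$, $L$, $P\setminus B$. Just right of $v$, they appear in the blocks $B$, $R$, $P\setminus B$.
Both orders restrict to the same order $\pi$ on $P$.

Call two edges of $P$ \emph{close} if their ranks in $(P,\pi)$ differ by at most $3\Delta$.
Restricting an order does not increase differences of ranks, so by Lemma \ref{lem:close} both $\sigma^-$ and $\sigma^+$ agree with $\pi$ on all pairs which are not close.

We choose the following layout at $v$:
\begin{itemize}[noitemsep]
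\item[-] the sets $P$ and $L$ are ordered by $\sigma^-$, and the set $R$ by $\sigma^+$;
\item[-] the initial segment $S$ consists of the $|B|$ lowest elements of $(P,\sigma^-)$.
\end{itemize}

\begin{lemma}[cost of a vertex]
\label{lem:vertex}
This layout satisfies
\[
\inv(\sigma^-,\alpha^-)\le 3\Delta|L|
\qquad\text{and}\qquad
\mathbb{E}\bigl[\inv(\alpha^+,\sigma^+)\bigr]\le 12\Delta|L|+24\Delta|R| .
\]
\end{lemma}

\begin{proof}
We write $\symdiff$ for the symmetric difference of sets.
For $e\in L$ let $S_e$ be the set of edges of $P$ below $e$ in $\sigma^-$, and for $e\in R$ define $S_e$ likewise using $\sigma^+$.
By Lemma \ref{lem:close}, in both cases
\begin{equation}
\label{eq:Se}
|S_e\setminus B|\le 3\Delta\qquad\text{and}\qquad |B\setminus S_e|\le 3\Delta .
\end{equation}

\paragraph{Edges which end at $v$.}
The orders $\sigma^-$ and $\alpha^-$ agree on $P$ and on $L$, and an edge $e\in L$ belongs to exactly $|S_e\symdiff S|$ pairs on which they disagree.
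Both $S_e$ and $S$ are initial segments of $(P,\sigma^-)$ and $|S|=|B|$, so this number equals $\bigl||S_e|-|B|\bigr|$.
By \eqref{eq:Se} it is at most $3\Delta$, which proves the first inequality.

\paragraph{Edges which start at $v$.}
The orders $\alpha^+$ and $\sigma^+$ agree on $R$, and an edge $e\in R$ belongs to exactly $|S_e\symdiff S|$ pairs on which they disagree.

Suppose that $f\in S\setminus B$. Since $|S|=|B|$, there exists $g\in B\setminus S$.
The orders $\sigma^-$ and $\pi$ disagree on $f,g$, so these edges are close, and $f$ is one of the $3\Delta$ lowest elements of $(P\setminus B,\pi)$.
Hence $|S\symdiff B|=2|S\setminus B|\le 6\Delta$.
With \eqref{eq:Se} this gives $|S_e\symdiff S|\le 12\Delta$, so the pairs meeting $R$ contribute at most $12\Delta|R|$.

\paragraph{Edges which pass by $v$.}
It remains to count the pairs $\{e,f\}\subset P$ on which $\sigma^-$ and $\sigma^+$ disagree. Such a pair must be close.
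Say that $g\in L\cup R$ \emph{separates} $\{e,f\}$ if exactly one of $g\prec e$ and $g\prec f$ holds, and let $w(e,f)$ be the number of such $g$.
By definition of the scores, there are non-random integers $a,b$ with $|a-b|\le w(e,f)$ such that
\[
\kappa_{i-1}(e)-\kappa_{i-1}(f)=a+\xi_e-\xi_f,
\qquad
\kappa_i(e)-\kappa_i(f)=b+\xi_e-\xi_f .
\]
The two orders disagree on $e,f$ only if $\xi_f-\xi_e$ lies between $a$ and $b$.
Conditioning on $\xi_e$ shows that this has probability at most $w(e,f)/\Delta$.

Now fix $g\in L\cup R$. An edge $e\in P$ which does not cross $g$ satisfies $g\prec e$ if and only if $e\notin B$.
So a close pair separated by $g$ belongs to at least one of the following families:
\begin{itemize}[noitemsep]
\item[-] the close pairs with exactly one edge in $B$, of which there are at most $\frac12\, 3\Delta(3\Delta+1)\le 6\Delta^2$;
\item[-] the close pairs containing an edge that crosses $g$, of which there are at most $\Delta\cdot 6\Delta$.
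\end{itemize}
The sum of $w(e,f)$ over the close pairs is therefore at most $12\Delta^2(|L|+|R|)$.
Hence the pairs inside $P$ contribute at most $12\Delta(|L|+|R|)$ in expectation, which proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We have $\sum_i|L_i|=\sum_i|R_i|=|E|$.
Taking expectations in Lemma \ref{lem:layout} and applying Lemma \ref{lem:vertex} at every vertex gives
\[
\mcr(G)\le(3+12+24)\,\Delta\,|E|=39\,\Delta\,|E| .
\]
If $\Delta\le 2Ck/|E|$, this is at most $78\,Ck$.
\end{proof}

\end{document}
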